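\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Free products and normal subgroups of K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a free product of $k\geq 2$ indecomposable groups, none of them infinite cyclic, is never a normal subgroup of a K\"ahler group. This settles the free product half of a question of Nicol\'as. More generally, a finitely generated normal subgroup with infinitely many ends has, modulo a finite subgroup, a free factor which is free of rank two. Its first Betti number is at least three, and the outer action on it does not factor through a pencil.

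We also show that the configuration space of two points in the fibres of a Kodaira fibration with irreducible monodromy has a non K\"ahler fundamental group. This gives a Moishezon threefold with a single singular point whose smooth locus has a non K\"ahler fundamental group, which is impossible for projective threefolds.
\end{abstract}

\maketitle

\section{Introduction}

Free products were among the first groups to be excluded from the class of K\"ahler groups, the fundamental groups of compact K\"ahler manifolds. Johnson and Rees \cite{JR} treated the case where both factors have non trivial finite quotients, and Gromov \cite{Gro} removed this assumption. Arapura, Bressler and Ramachandran \cite{ABR} showed that a K\"ahler group has at most one end. Gromov and Schoen \cite{GS} proved that non elementary actions of K\"ahler groups on trees come from maps to curves.

Much less is known about normal subgroups. Nicol\'as \cite{Nic} observed that the theorem of Gromov and Schoen applies to a normal subgroup $N$ whenever an action of $N$ on a tree extends to the whole group. He used this for surface groups, for one-ended hyperbolic groups, and for free products of two indecomposable factors. In Question 1 of \cite{Nic} he asked whether a K\"ahler group can have a normal subgroup which is
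\begin{itemize}
\item[(a)] a non abelian free group, or
\item[(b)] a free product $A_1*\dots*A_k$ of $k\geq 3$ indecomposable groups, none of them infinite cyclic.
\end{itemize}
In both cases the free splittings of $N$ are moved by its automorphisms, so the usual actions on trees need not extend.

We answer (b) completely. No finiteness assumption on the factors is needed.

\medskip
{\bf Theorem A.} {\em Let $k\geq 2$ and let $A_1,\dots,A_k$ be indecomposable groups, none of them infinite cyclic. Then $A_1*\dots*A_k$ is not isomorphic to a normal subgroup of a K\"ahler group.}
\medskip

Together with a reduction to the case of free products, the proof gives a statement about all finitely generated normal subgroups with more than one end. They may have torsion, and they need not be accessible.

\medskip
{\bf Theorem B.} {\em Let $N$ be a finitely generated normal subgroup of a K\"ahler group $\Gamma$, and assume that $N$ has more than one end. Then $N$ has a finite characteristic subgroup $C$ such that one of the following holds:
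\begin{itemize}
\item[1)] $N/C\cong\Z$;
\item[2)] $N/C\cong A*\F_2$ for some group $A$, and $b_1(N)\geq 3$.
\end{itemize}
In case 2) the outer action $\Gamma\to\Out(N)$ has infinite image, and it does not factor through the homomorphism induced by a pencil.}
\medskip

Case 1) occurs, for instance as the centre of a K\"ahler Heisenberg group \cite{CT}. The theorem excludes every finitely generated group with more than one end and finite abelianization, such as $SL(2,\Z)$ and the Coxeter groups with more than one end. It also excludes $\F_2$.

The idea is to replace $N$ by its quotients with only two free factors. These quotients are preserved by a subgroup of finite index of $\Gamma$, and each of them has an invariant tree. The resulting pencils force all the factors to be finite. A finitely generated normal subgroup of a cocompact Fuchsian group is trivial or of finite index, and this exhibits a free product as a quotient of such a group by torsion elements, which is absurd.

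We do not decide (a) for rank at least three. We do examine a natural family of candidates. If $S\to B$ is a Kodaira fibration with fibres of genus $g$, and $\Delta$ is the diagonal of $S\times_BS$, there is an exact sequence
$$1\to\F_{2g}\to\pi_1(S\times_BS-\Delta)\to\pi_1(S)\to 1 .$$

\medskip
{\bf Theorem C.} {\em Let $S\to B$ be a Kodaira fibration whose monodromy on the first complex cohomology group of the fibre is irreducible. Then $\pi_1(S\times_BS-\Delta)$ is not a K\"ahler group.}
\medskip

The smooth locus of a projective threefold with isolated singularities has the same fundamental group as a general hyperplane section \cite{GM}, so this group is K\"ahler. We deduce that projectivity is essential here.

\medskip
{\bf Corollary D.} {\em There is a normal compact Moishezon threefold with exactly one singular point whose smooth locus has a non K\"ahler fundamental group.}

\section{Notation}

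\begin{itemize}
\item $\F_r$ is a free group of rank $r$, and $D_\infty=\Z/2*\Z/2$. A group is \emph{indecomposable} if it is non trivial and is not a free product of two non trivial groups.
\item Cohomology has real coefficients, unless otherwise indicated. If $G_2$ has index two in $G$, then $H^1(G_2)^-$ is the $(-1)$-eigenspace of $G/G_2$. Its dimension is $b_1(G_2)-b_1(G)$.
\item Trees are simplicial. An action is \emph{non elementary} if it preserves no point, no end and no line. Such an action has a unique minimal invariant subtree. A subgroup is \emph{elliptic} if it fixes a point.
\item $X$ is a compact connected K\"ahler manifold of dimension $n$, with K\"ahler class $\omega$ and universal cover $\tilde X$, and $\Gamma=\pi_1(X)$.
\item Let $\Lambda$ be a cocompact Fuchsian group, acting on the unit disk $\D$. A surjection $\psi:\Gamma\to\Lambda$ is \emph{induced by a pencil} if there is a $\psi$-equivariant holomorphic map $\tilde X\to\D$ such that $f:X\to\D/\Lambda$ has connected fibres and, for a general fibre $F$, the sequence $\pi_1(F)\to\Gamma\to\Lambda\to 1$ is exact. This property passes to subgroups of finite index of $\Gamma$.
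\end{itemize}

We shall use three known facts.

\medskip
(F1) A cocompact Fuchsian group $\Lambda$ has one end and no non trivial finite normal subgroup. A subgroup of infinite index is the fundamental group of a non compact orientable $2$-orbifold, hence a free product of cyclic groups. The quotient of $\Lambda$ by a normal subgroup generated by torsion elements is the fundamental group of a compact orbifold curve, obtained by lowering the multiplicities. Hence this quotient has at most one end.

\medskip
(F2) A non trivial finitely generated normal subgroup of $\Lambda$ has finite index (\cite{Gre}; see also \cite{Cat}, Lemma 3.4 and the proof of Lemma 4.2).

\medskip
(F3) If $\Gamma$ has a minimal non elementary action on a tree, then this action factors through a surjection $\psi:\Gamma\to\Lambda$ induced by a pencil (\cite{GS}; see also \cite{Nic}, \cite{Py}).

\section{Invariant trees}

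This section contains only group theory. The first lemma is known (see \cite{Lev}), and we include a short proof.

\begin{lem}\label{rigid}
Let $P=A*A'$ or $P=A*\Z$, where $A,A'$ are indecomposable and not infinite cyclic. Let $T$ be the Bass--Serre tree with trivial edge stabilizers and one orbit of edges; in the second case we view $P$ as an HNN extension of $A$. Then the action of $P$ on $T$ is faithful and minimal, and it extends to $\Aut(P)$. It is non elementary unless $P\cong D_\infty$.
\end{lem}

\begin{proof}
Faithfulness and minimality are clear. A non trivial elliptic element fixes no edge, hence no end, and $T$ is a line only for $D_\infty$.

By Kurosh's theorem, the vertex stabilizers are the maximal elements among the indecomposable subgroups of $P$ which are not infinite cyclic. Distinct vertices have distinct stabilizers. So each $\alpha\in\Aut(P)$ permutes the vertices, with $\alpha(gv)=\alpha(g)\alpha(v)$, and inner automorphisms act as the corresponding elements of $P$.

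The images of the edges under $\alpha$ form a second tree $T'$ on the same vertices, and $P$ has one orbit of edges on $T'$. Let $\{u,v\}$ be an edge of $T'$, and let $d$ be the length of the segment $I=[u,v]$ of $T$. We must prove that $d=1$.

We claim that the segments of $T$ attached to two distinct adjacent edges of $T'$ overlap in length less than $d/2$. If not, we may assume that they are $I$ and $gI$, with $g\neq 1$ and with common endpoint $u$.

If $gu=u$, then $g$ fixes an edge of $T$, which is impossible. If $gv=u$, then $g$ fixes the midpoint of $I$, so $g$ is elliptic. In this case each edge of $T'$ at $u$ is a translate of $\{u,v\}$ or of $g\{u,v\}$ by the stabilizer $P_u$. Since $T'$ is connected, $P$ is transitive on the vertices and is generated by $P_u$ and $g$. But then $T/P$ is a loop, so $P$ has a surjection onto $\Z$ which kills all the elliptic elements. This contradiction proves the claim.

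Now take a reduced path with $m\geq 1$ edges in $T'$. If $\ell_1,\dots,\ell_{m-1}<d/2$ are the successive overlaps, its endpoints have distance $md-2\sum\ell_i\geq d$ in $T$. Thus any two distinct vertices have distance at least $d$ in $T$, and $d=1$.
\end{proof}

For the next lemma we use the tree of cylinders of Guirardel and Levitt \cite{GL1}, in a case where it has a simple description.

\begin{lem}\label{cyl}
Let $N$ be a finitely generated group with infinitely many ends. Then at least one of the following holds:
\begin{itemize}
\item[1)] $N$ has a finite characteristic subgroup $C$ such that $N/C$ is a free product of two non trivial groups;
\item[2)] $\Aut(N)$ acts on a tree, the induced action of $N$ is non elementary, and $N$ acts with finite kernel on its minimal subtree.
\end{itemize}
\end{lem}

\begin{proof}
By Stallings' theorem $N$ splits over a finite subgroup. Let $m$ be the least order of such a subgroup. Call an $N$-tree without inversions \emph{admissible} if its edge stabilizers have order at most $m$.

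By Linnell's accessibility theorem (\cite{Lin}; see also \cite{GL2}) there is a minimal admissible tree $T$ whose vertex stabilizers are elliptic in every admissible tree. It is not a point. Each of its edges gives a non trivial splitting of $N$, so all the edge stabilizers have order exactly $m$. Let $\mathcal C$ be the set of these stabilizers.

A subgroup is elliptic in $T$ if and only if it is elliptic in every admissible tree. So the family of elliptic subgroups is invariant under $\Aut(N)$.

The set $\mathcal C$ is invariant too. Indeed, let $T'$ be the tree obtained by twisting the action by an automorphism. There is an equivariant map $T'\to T$ sending vertices to vertices and edges to segments, and it is onto because $T$ is minimal. So each edge $e$ of $T$ lies in the image of an edge $e'$ of $T'$. Then $N_{e'}\subset N_e$, and equality holds because both groups have order $m$. By symmetry $T$ and $T'$ have the same edge stabilizers.

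For $C\in\mathcal C$ let $T^C$ be the subtree fixed by $C$. Its edges are exactly those with stabilizer $C$. These subtrees cover $T$, and two of them share at most a vertex. Let $V$ be the set of vertices lying in at least two of them. Join $v\in V$ to $C\in\mathcal C$ when $C\subset N_v$. The resulting bipartite graph $T_c$ is a tree.

For $v\in V$ the group $N_v$ has more than $m$ elements, so it fixes no other vertex of $T$. Therefore $v\mapsto N_v$ identifies $V$ with the set of maximal elliptic subgroups which contain at least two members of $\mathcal C$. It follows that $\Aut(N)$ acts on $T_c$.

Assume first that some $C\in\mathcal C$ is normal. Then $T^C=T$ by minimality, and $N/C$ acts on $T$ with trivial edge stabilizers. Since $N/C\not\cong\Z$, it is a free product of two non trivial groups. Such a product has no non trivial finite normal subgroup, so $C$ is the largest finite normal subgroup of $N$, and 1) holds.

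Assume now that no member of $\mathcal C$ is normal. Then $N$ fixes no point of $T_c$. An element fixing two vertices in $V$ fixes an edge of $T$, so it has finite order.

If $N$ preserved an end or a line of $T_c$, a subgroup $N'$ of index at most two would fix an end. Each element of $[N',N']$ would fix a ray, and so would have finite order. This is impossible, since a group with infinitely many ends contains $\F_2$. Thus the action is non elementary. Its minimal subtree contains two vertices in $V$, so the kernel is finite, and 2) holds.
\end{proof}

\section{Free products}

Throughout this section $N$ is a normal subgroup of $\Gamma=\pi_1(X)$. The first lemma is essentially the method of \cite{Nic}.

\begin{lem}\label{tree}
Assume that $\Gamma$ acts on a tree and that the action of $N$ is non elementary. Then $\Gamma$ preserves the minimal $N$-invariant subtree, and its action there factors through a surjection $\psi:\Gamma\to\Lambda$ induced by a pencil. If $N$ is finitely generated, then $\psi(N)$ has finite index in $\Lambda$.
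\end{lem}

\begin{proof}
The minimal subtree is unique and $N$ is normal, so $\Gamma$ preserves it. Apply (F3). The normal subgroup $\psi(N)$ is non trivial, and (F2) gives the last assertion.
\end{proof}

\begin{lem}\label{parity}
Assume that $N$ is finitely generated, and let $N_2\subset N$ have index two. Then $\dim H^1(N_2)^-\neq 1$.
\end{lem}

\begin{proof}
Suppose that $H^1(N_2)^-$ is spanned by a surjection $u:N_2\to\Z$, and choose $s\in N-N_2$. We have $u(sxs^{-1})=-u(x)$, and in particular $u(s^2)=0$. So $R=\ker u$ is normal in $N$, and $N/R\cong D_\infty$.

The normalizer of $N_2$ in $\Gamma$ has finite index, because $N$ is finitely generated, and it normalizes $R$. The group $D_\infty$ has trivial centre and finite outer automorphism group. So conjugation extends the projection $N\to D_\infty$ to a homomorphism $\phi:\Gamma_1\to D_\infty$, where $\Gamma_1\supset N$ has finite index in $\Gamma$. Put $\Gamma_2=\phi^{-1}(\Z)$, so that $\Gamma_2\cap N=N_2$.

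For $v\in H^1(\Gamma_2)^-$ and $\gamma\in\Gamma_2$ we have
\begin{equation}\label{comm}
-2v(\gamma)=v(s\gamma s^{-1}\gamma^{-1}),\qquad s\gamma s^{-1}\gamma^{-1}\in N_2 .
\end{equation}
Hence the restriction $H^1(\Gamma_2)^-\to H^1(N_2)^-$ is injective. It is non zero, since $\phi$ restricts to $u$. So $b_1(\Gamma_2)-b_1(\Gamma_1)=1$. But $\Gamma_1$ and $\Gamma_2$ are K\"ahler groups, and both Betti numbers are even.
\end{proof}

Theorem A is the case $C=1$, $r=0$ of the following result.

\begin{teo}\label{free}
Let $C$ be a finite normal subgroup of $N$, and assume that
$$N/C\cong A_1*\dots*A_k*\F_r,\qquad k+r\geq 2,$$
where the $A_i$ are indecomposable and not infinite cyclic. Then $r\geq 2$.
\end{teo}

\begin{proof}
Suppose that $r\leq 1$. The group $C$ is the largest finite normal subgroup of $N$, so it is normal in $\Gamma$. By Kurosh's theorem $\Gamma$ permutes the conjugacy classes of $A_1,\dots,A_k$ in $N/C$. Passing to a subgroup of finite index containing $N$, we may assume that it preserves each of these classes.

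Let $\mathcal P$ be the following set of quotients of $N/C$:
\begin{itemize}
\item if $r=0$, the groups $A_i*A_j$ with $i\neq j$ and with $A_i,A_j$ not both of order two;
\item if $r=1$, the groups $A_i*\Z$.
\end{itemize}
Each $P\in\mathcal P$ is obtained by killing the normal closure of the omitted factors, so $\Gamma$ acts on $P$ by automorphisms. By Lemma \ref{rigid} it acts on the tree $T$ of $P$, and $N$ acts there through the projection $N\to P$. By Lemma \ref{tree} the action factors through some $\psi:\Gamma\to\Lambda$.

We have $\psi(C)=1$ by (F1), and $P$ acts faithfully on $T$. So the projection factors as
\begin{equation}\label{fact}
N/C\longrightarrow\psi(N)\longrightarrow P .
\end{equation}

\emph{Step 1: all the $A_i$ are finite.} Assume that $A_i$ has more than two elements. Then it is a factor of some $P\in\mathcal P$, and by (\ref{fact}) it embeds in the corresponding group $\Lambda$. Its image fixes a vertex of $T$, while $\Lambda$ has unbounded orbits, so the image has infinite index. By (F1), $A_i$ is a free product of cyclic groups. Being indecomposable and not infinite cyclic, it is finite.

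In particular $N$ is finitely generated. Moreover, whenever we omit some of the factors $A_i$, the kernel of the projection from $N$ to the remaining free product is generated by torsion elements.

\emph{Step 2: $\mathcal P$ is empty.} Let $P\in\mathcal P$. By Lemma \ref{tree}, $\psi(N)$ has finite index in $\Lambda$, so it is a cocompact Fuchsian group. By (\ref{fact}) and Step 1, $P$ is its quotient by a normal subgroup generated by torsion elements. Then $P$ has at most one end by (F1). But $P$ has infinitely many ends.

\emph{Step 3.} We are left with the case where $r=0$ and all the $A_i$ have order two. Let $N_2$ be the inverse image of $\Z$ under $N\to A_1*A_2=D_\infty$. The kernel of $N_2\to\Z$ is generated by torsion elements. Hence $H^1(N_2)=H^1(N_2)^-$ has dimension one, contrary to Lemma \ref{parity}.
\end{proof}

We can now prove the first part of Theorem B.

\begin{teo}\label{ends}
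Assume that $N$ is finitely generated and has more than one end. Then there is a finite characteristic subgroup $C\subset N$ such that either $N/C\cong\Z$, or $N/C\cong A*\F_2$ and $b_1(N)\geq 3$.
\end{teo}

\begin{proof}
If $N$ has two ends, its quotient by its largest finite normal subgroup is $\Z$ or $D_\infty$. Theorem \ref{free} excludes $D_\infty$.

Assume that $N$ has infinitely many ends, and apply Lemma \ref{cyl}. In case 2) of that lemma, Lemma \ref{tree} shows that $N$ maps with finite kernel onto a cocompact Fuchsian group. Then $N$ would have one end. So we are in case 1), and Theorem \ref{free}, applied to the Grushko decomposition of $N/C$, gives $N/C\cong A*\F_2$.

Suppose that $b_1(N)=2$, that is, $b_1(A)=0$. Let $N_2$ be the inverse image of a subgroup $\F_3\subset\F_2$ of index two. The kernel of $N\to\F_2$ is generated by the conjugates of the inverse image of $A$, and each of these has first Betti number zero. Hence $b_1(N_2)=3$ and $\dim H^1(N_2)^-=1$, contrary to Lemma \ref{parity}.
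\end{proof}

\begin{oss}
{\em Theorem A fails for infinitely many factors. Let $\Lambda$ be the fundamental group of an orbifold curve of genus two with one point of multiplicity $m\geq 2$. It is a K\"ahler group, and the kernel of its map onto the fundamental group of the underlying curve is a free product of infinitely many copies of $\Z/m$.}
\end{oss}

\section{Pencils and the outer action}

We need a form of the hard Lefschetz theorem for the kernel of a pencil. Restrictions on such kernels coming from cup products and from semisimplicity were given by Catanese (\cite{Cat}, Section 7) and Arapura \cite{Ara}.

\begin{lem}\label{HL}
Let $n\geq 2$, let $\psi:\Gamma\to\Lambda$ be induced by a pencil with general fibre $F$, and let $K=\ker\psi$. Then the form
$$q(a,b)=\int_F a\cup b\cup\omega^{n-2}$$
is non degenerate on the subspace $H^1(K)\subset H^1(F)$.
\end{lem}

\begin{proof}
Put $X_K=\tilde X/K$. The pencil lifts to a proper map $\tilde f:X_K\to\D$ with connected fibres. Let $\Sigma^*\subset\D/\Lambda$ be the complement of the critical values and of the orbifold points, and let $\D^*$ and $X_K^*$ be its inverse images. The free group $M=\pi_1(\D^*)$ is normal in $\pi_1(\Sigma^*)$.

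We first show that $H^1(K)=H^1(F)^M$. Since $H^1(K)=H^1(X_K)$, the left side is contained in the right side. Conversely, as $M$ is free, an invariant class extends to a class $u\in H^1(X_K^*)$.

Let $\sum m_iF_i$ be the fibre over a point $p\notin\D^*$, and let $r_i$ be the value of $u$ on a meridian of $F_i$. By the exact sequence of local cohomology, $\sum r_i[F_i]$ is zero in a neighbourhood of this fibre. So
$$\sum_i r_i\,(F_i\cdot F_j\cdot\omega^{n-2})=0\quad\text{for all } j .$$
The fibre is connected, and for $i\neq j$ the number $F_i\cdot F_j\cdot\omega^{n-2}$ is positive if $F_i$ meets $F_j$ and zero otherwise. By Zariski's lemma $r_i=c_pm_i$ for some $c_p\in\R$.

Subtract from $u$ the pull-back of the class in $H^1(\D^*)$ which has value $c_p$ on the loop around each $p$. The new class has the same restriction to $F$. It vanishes on all the meridians, so it comes from $H^1(X_K)$.

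Next, the local system with fibre $H^1(F)$ on $\Sigma^*$ is a variation of Hodge structure polarized by $q$, so it is semisimple \cite{Del}. Its restriction to the normal subgroup $M$ is then semisimple too. Therefore $H^1(F)=H^1(F)^M\oplus W$, where $W$ is spanned by the vectors $\mu v-v$ with $\mu\in M$. The two summands are orthogonal for $q$, and $q$ is non degenerate on $H^1(F)$ by the hard Lefschetz theorem.
\end{proof}

The next result completes the proof of Theorem B.

\begin{teo}\label{outer}
Let $N$ be a finitely generated normal subgroup of $\Gamma$ with infinitely many ends. Then the outer action $\Gamma\to\Out(N)$ has infinite image, and it does not factor through a surjection $\psi:\Gamma\to\Lambda$ induced by a pencil.
\end{teo}

\begin{proof}
Suppose the contrary. If the outer action factors through $\psi$ and $\psi(N)\neq 1$, then it has finite image by (F2). So there are two cases.
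\begin{itemize}
\item[(i)] The image is finite. We replace $\Gamma$ by the kernel and put $K=\Gamma$.
\item[(ii)] The group $K=\ker\psi$ contains $N$ and has trivial outer action on it.
\end{itemize}

By Theorem \ref{ends} we have $\bar N=N/C\cong A*\F_2$. This group has trivial centre, so in both cases conjugation extends the projection $N\to\bar N$ to a homomorphism $\phi:K\to\bar N$.

Choose a surjection of $\F_2$ onto the symmetric group $\mathfrak S_3$. Let $\Gamma_1$ be the normalizer in $\Gamma$ of the kernel of $N\to\F_2\to\mathfrak S_3$. It has finite index and contains $K$. Let $\Gamma_2$ be the kernel of
$$\Gamma_1\to\Aut(\mathfrak S_3)=\mathfrak S_3\to\{\pm1\}.$$
Put $K_2=K\cap\Gamma_2$, $N_2=N\cap\Gamma_2$ and $\bar N_2=N_2/C$. These have index two in $K$, $N$ and $\bar N$, and $K_2=\phi^{-1}(\bar N_2)$.

There is a non degenerate form $q$ on $H^1(K_2)$ which factors through the cup product and is invariant under $K/K_2$. It is given by the hard Lefschetz theorem in case (i), and by Lemma \ref{HL} in case (ii), both applied to $\tilde X/\Gamma_2$ with the pull-back of $\omega$. In particular $q$ is non degenerate on $H^1(K_2)^-$.

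Formula (\ref{comm}) shows that $H^1(K_2)^-$ injects into $H^1(N_2)^-=H^1(\bar N_2)^-$. Hence $H^1(K_2)^-=\phi^*H^1(\bar N_2)^-$.

Now $\bar N_2=A*A'*\F_3$, where $A'$ is a conjugate of $A$. Let $u\in H^1(\bar N_2)^-$ be the pull-back of a non zero class in $H^1(\F_3)^-$. It vanishes on $A$ and $A'$, and $H^2(\bar N_2)=H^2(A)\oplus H^2(A')$. So $u\cup v=0$ for all $v\in H^1(\bar N_2)$. Then $\phi^*u\neq 0$ is orthogonal to $H^1(K_2)^-$, a contradiction.
\end{proof}

We recall the following theorem of Catanese (\cite{Cat}, Theorem 4.3).

\medskip
(F4) A surjection of $\Gamma$ onto the fundamental group of a compact curve of genus at least two, with finitely generated kernel, is induced by a pencil without multiple fibres.

\begin{cor}
Let $1\to N\to G\to\Pi\to 1$ be an exact sequence, where $N$ is finitely generated with infinitely many ends and $\Pi$ is the fundamental group of a compact curve of genus at least two. Then $G$ is not a K\"ahler group.
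\end{cor}

\begin{proof}
Combine (F4) with Theorem \ref{outer}.
\end{proof}

\section{Pairs of points on Kodaira fibrations}

Let $p:S\to B$ be a Kodaira fibration, that is, a smooth non isotrivial family of compact curves of genus $g\geq 2$ over a compact curve. The relative canonical bundle $\Omega=\Omega^1_{S/B}$ is ample \cite{Ak}. We put $Y=S\times_BS$, and we denote by $\Delta\subset Y$ the diagonal, whose normal bundle is $\Omega^{-1}$.

We say that $p$ has \emph{irreducible monodromy} if $\pi_1(B)$ acts irreducibly on $H^1(\Sigma,\C)$, where $\Sigma$ is a fibre. Such fibrations exist for all $g\geq 3$. Indeed, a general complete intersection curve in the Satake compactification of a moduli space of curves with level structure gives a family whose monodromy has finite index in $Sp(2g,\Z)$ (see for instance \cite{Ara}).

The next lemma is in the spirit of Keel's obstruction on the infinitesimal neighbourhoods of the diagonal \cite{Ke}. Its proof uses the description of projective structures by Biswas and Raina \cite{BR}. The last step, that the fibres of $p$ carry no holomorphic family of projective structures, is known (see \cite{DG}).

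\begin{lem}\label{diag}
If $p$ has irreducible monodromy, every non zero effective divisor on $Y$ meets $\Delta$.
\end{lem}

\begin{proof}
Let $D\neq 0$ be effective and disjoint from $\Delta$. As a correspondence on $\Sigma$, it gives an endomorphism of $H^1(\Sigma,\Z)$ which commutes with the monodromy. By Schur's lemma this is multiplication by an integer $a$.

The restriction of $\mathcal O(D-a\Delta)$ to $p^{-1}(p(y))\times\{y\}$ therefore depends only on $p(y)$, and it defines a section of the relative Picard scheme of $p$. By Tsen's theorem this section comes from a line bundle $L'$ on $S$. By the seesaw principle, $\mathcal O(D-a\Delta)\cong L'\boxtimes L''$ for some line bundle $L''$ on $S$.

Let $D'$ be the sum of $D$ and its transpose, and let $L=L'\otimes L''$. Then $\mathcal O(D')\cong(L\boxtimes L)(2a\Delta)$. Restricting to $\Delta$ we find $L^2\cong\Omega^{2a}$, and so
$$\mathcal O(2D')\cong\mathcal B^{2a},\qquad \mathcal B=(\Omega\boxtimes\Omega)(2\Delta).$$
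Since $D'$ is effective and non zero, we have $a\neq 0$.

Thus $\mathcal B^{2a}$ has a nowhere vanishing section near $\Delta$. The restriction of $\mathcal B$ to $\Delta$ is canonically trivial and $\Delta$ is compact, so we may assume that the section equals $1$ along $\Delta$. Near $\Delta$ it has a unique $2a$-th root equal to $1$ along $\Delta$.

Averaging this root with its transpose, we obtain a symmetric section of $\mathcal B$. In a local fibre coordinate, with $b\in B$, it reads
$$\Big(\frac1{(x-y)^2}+\frac16\,Q(x,b)+O(x-y)\Big)\,dx\,dy .$$
Under a change of coordinate $x=h(x_1,b)$, the function $Q$ becomes $(Q\circ h)(h')^2+\{h,x_1\}$, where $\{\,,\}$ is the Schwarzian derivative. So $Q$ is a holomorphic projective connection along the fibres of $p$.

Consequently $\xi\mapsto\xi'''+2Q\xi'+Q'\xi$ is a globally defined differential operator $\Omega^{-1}\to\Omega^2$ along the fibres, with symbol $1$. It gives a holomorphic connection along the fibres on the bundle $E$ of relative $2$-jets of $\Omega^{-1}$.

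The Atiyah class of $E$ therefore comes from $H^1(S,p^*\Omega^1_B\otimes\End E)$. Since $B$ is a curve, its square is zero, and $ch_2(E)=0$. On the other hand $E$ has a filtration with quotients $\Omega^{-1}$, $\mathcal O$ and $\Omega$, so $ch_2(E)=c_1(\Omega)^2>0$. This is a contradiction.
\end{proof}

We also need a theorem of Daskalopoulos and Mese \cite{DM}, which builds on work of Siu, Schumacher, and Jost and Yau. Let $\Mod_{g,m}$ be the pure mapping class group, and let $\mathcal T_{g,m}$ be Teichm\"uller space with the Weil--Petersson metric.

\medskip
(F5) Let $\rho:\Gamma\to\Mod_{g,m}$ be a homomorphism whose image contains two independent pseudo-Anosov elements. Then there is a $\rho$-equivariant pluriharmonic map $\tilde X\to\mathcal T_{g,m}$. If its real rank is at least three at some point, it is holomorphic or antiholomorphic.

\medskip
In \cite{DM} the map takes values in a single stratum of the Weil--Petersson completion. Under our assumption no multicurve is invariant, so this stratum is $\mathcal T_{g,m}$.

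\begin{proof}[Proof of Theorem C]
Suppose that $\Gamma=\pi_1(Y-\Delta)$ is the fundamental group of $X$. There is an exact sequence
$$1\to K\to\Gamma\to\pi_1(B)\to 1,\qquad K=\pi_1(\Sigma\times\Sigma-\Delta_\Sigma).$$
By (F4) it is induced by a pencil $f:X\to B'$ without multiple fibres, with general fibre $F$. Since $K\neq 1$, we have $n\geq 2$.

The family of twice pointed curves over $Y-\Delta$ has a monodromy $\rho:\Gamma\to\Mod_{g,2}$. By the Birman exact sequence, $\rho(K)$ is an infinite normal subgroup of $\Mod_{g,2}$, so it contains two independent pseudo-Anosov elements \cite{Iv}. Let $w:\tilde X\to\mathcal T_{g,2}$ be the map given by (F5).

\emph{Step 1: $w$ has real rank at least four somewhere.} The space $\Sigma\times\Sigma-\Delta_\Sigma$ is aspherical, so $\pi_1(F)\to K$ is induced by a continuous map $h$ from $F$ to this space. For $c\in H^2(\Sigma\times\Sigma)$ put
$$\ell(c)=\int_Fh^*c\cup\omega^{n-2}.$$
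Then $\ell([\Delta_\Sigma])=0$. Let $\eta_1,\eta_2$ be the pull-backs of the fundamental class of $\Sigma$ under the two projections.

We have $H^1(K)=V_1\oplus V_2$, with $V_i\cong H^1(\Sigma)$. The form $q$ of Lemma \ref{HL} is invariant under the monodromy. On $V_i$ it is $\ell(\eta_i)$ times the intersection form. By irreducibility, on $V_1\times V_2$ it is $t$ times the intersection form, for some $t\in\R$. The K\"unneth decomposition of the diagonal gives
$$\ell(\eta_1)+\ell(\eta_2)-2gt=0 .$$
Since $q\neq 0$ by Lemma \ref{HL}, some $\ell(\eta_i)$ is non zero.

Let $e_i\in H^2(\Mod_{g,2})$ be the pull-back of the class of the cotangent line under the $i$-th forgetful map to $\Mod_{g,1}$. Let $\kappa$ be the pull-back of the first Mumford class of $\Mod_g$. The class $\rho^*e_i$ restricts on $K$ to $(2g-2)\eta_i$. The class $\rho^*\kappa$ is a non zero multiple of $[F]$, because $c_1(\Omega)^2\neq 0$. Hence
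$$\int_X\rho^*(\kappa\cup e_i)\cup\omega^{n-2}\neq 0 .$$
So the pull-back under $w$ of an invariant $4$-form on $\mathcal T_{g,2}$ is non zero, and Step 1 follows.

\emph{Step 2: conclusion.} By (F5), replacing $X$ by its conjugate if necessary, we may assume that $w$ is holomorphic. Its composition with the projection to $\mathcal T_g$ is $K$-invariant. As $\mathcal T_g$ is a bounded domain, this composition is constant on the compact connected fibres of $\tilde X/K\to\D$.

It therefore descends to an equivariant holomorphic map $\D\to\mathcal T_g$. This map defines a smooth family of curves $S'\to B'$ with the same monodromy as $S\to B$. So $S'\to B'$ is a Kodaira fibration with irreducible monodromy. The two marked points give a holomorphic map
$$X\to S'\times_{B'}S'-\Delta' ,$$
whose complex rank is at least two somewhere, by Step 1. The target is a connected non compact threefold, so the image is a compact surface disjoint from $\Delta'$. This contradicts Lemma \ref{diag}.
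\end{proof}

\begin{proof}[Proof of Corollary D]
Take $p$ with irreducible monodromy. The conormal bundle $\Omega$ of $\Delta$ is ample. By Grauert's criterion \cite{Gra} we can contract $\Delta$ to a point $z$ of a normal compact complex threefold $Z$. This threefold is bimeromorphic to the projective manifold $Y$, hence Moishezon, and $Z-\{z\}=Y-\Delta$.

By Theorem C, $\pi_1(Z-\{z\})$ is not a K\"ahler group. The point $z$ is singular, since otherwise this group would equal $\pi_1(Z)=\pi_1(Y)$.
\end{proof}

\end{document}
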